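# A short proof of the Kordon–Lambre theorems on Hochschild cohomology of differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kordon and Lambre constructed a spectral sequence for the Hochschild cohomology of the enveloping algebra of a Lie–Rinehart algebra. They used it to compute the Hochschild cohomology of the differential operators tangent to three concurrent lines. We give a short, elementary proof of the latter result, valid for any number $l\ge3$ of lines. Only the centre and the derivations are computed. The rest follows from a factor $1+t$ in the Hilbert series and an Euler characteristic, which is a count of monomials. We also give a short, self-contained construction of the spectral sequence.

## 1. Introduction

Let $k$ be a field. For an algebra $B$ and a bimodule $M$, write $H^\bullet(B,M)=\operatorname{Ext}^\bullet_{B^e}(B,M)$ and $HH^\bullet(B)=H^\bullet(B,B)$.

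A central arrangement $\mathcal A$ of $l$ lines is given by pairwise non-proportional linear forms $\lambda_1,\dots,\lambda_l\in k[x,y]$. The algebra $\operatorname{Diff}\mathcal A$ consists of the differential operators on $k[x,y]$ that preserve every power of the ideal $(\lambda_1\cdots\lambda_l)$.

**Theorem A.** *Let $\operatorname{char}k=0$, let $l\ge 3$, and let $U=\operatorname{Diff}\mathcal A$. Then $HH^1(U)$ is an abelian Lie algebra of dimension $l$, and*
$$
\sum_n \dim HH^n(U)\,t^n=
\begin{cases}
1+lt+2l\,t^2+(l+1)t^3,& l=3,4,\\
1+lt+(2l-1)t^2+l\,t^3,& l\ge5.
\end{cases}
$$
*In particular, for three lines the series is $1+3t+6t^2+4t^3$.*

**Theorem B.** *Let $(S,L)$ be a Lie–Rinehart algebra over any field, with $L$ projective over $S$. Let $U$ be its enveloping algebra and $M$ a $U$-bimodule. Then each $H^q(S,M)$ is a $U$-module, and there is a first-quadrant spectral sequence*
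$$
E_2^{p,q}=H_S^p\bigl(L,H^q(S,M)\bigr)\Longrightarrow H^{p+q}(U,M),
$$
*where $H_S^p(L,-)=\operatorname{Ext}_U^p(S,-)$.*

### Previous results

Theorem A for $l=3$ and Theorem B are the two main theorems of Kordon and Lambre [KL]. Kordon's earlier preprint [K] constructs the spectral sequence for $M=U$ and applies it to line arrangements. The case $l\ge5$ of Theorem A is due to Kordon and Suárez-Álvarez [KS], who compute explicit cocycles and also determine the Gerstenhaber structure. The formula for $l=4$ is stated in [KL] with the calculation omitted.

For three lines, the proof in [KL] has four stages:

1. construct the spectral sequence;
2. compute the relevant components of $H^\bullet(S,U)$, including thirteen explicit classes in $H^1(S,U)$;
3. compute the action of $L$ on these components;
4. prove degeneration by exhibiting four independent 3-cocycles in a second complex, taken from [KS].

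This is the simplest earlier proof I know. A different general approach, through Poisson cohomology, is due to Kosmeijer and Posthuma [KP]. I have not been able to consult that paper and use nothing from it.

### What is new

The contribution is in the proofs, not the statements.

Our proof of Theorem A needs none of the four stages and treats all $l\ge3$ together. It uses no spectral sequence and no explicit cocycle of degree greater than one. We show that the Hilbert series has the form
$$(1+t)(c_0+c_1t+c_2t^2).$$
The centre gives $c_0$, the derivations give $c_1$, and counting monomials gives $c_0-c_1+c_2$. The count also explains why $l=3,4$ are exceptional.

For Theorem B the simplification is more modest, since we keep the double complex of [KL]. That paper imports a twisted bimodule structure from Huebschmann and an adjunction theorem from Lambre and Le Meur [LL]. It then constructs the action on $H^\bullet(S,M)$ a second time and compares the two constructions. We obtain all of this from the single bimodule $U\otimes_SU$.

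### Credits and inputs

- Reduction to internal degree zero by the Euler operator is used in [KS] and [KL].
- Recovering $HH^2$ from $HH^1$ and an Euler characteristic is the method of Belmans [B] for noncommutative planes.
- The liftings in §2 are those of Suárez-Álvarez [S1]. The cone resolution of an Ore extension is standard; compare [SW].
- The involution in §4 is adapted from M. Saito's involution for $\mathcal D$-modules [Sa].

We prove what we need of each. Beyond textbook homological algebra, we use two structural facts, both also assumed in [KL].

**(F1)** [C, S2] In characteristic zero, $\operatorname{Diff}\mathcal A$ is generated by $k[x,y]$ and the derivations $\theta$ such that $\lambda_i\mid\theta(\lambda_i)$ for all $i$.

**(F2)** [R, §3] If $L$ is $S$-projective, the order filtration of its enveloping algebra satisfies $\operatorname{gr}U\cong\operatorname{Sym}_SL$. Hence $U$ is projective as a left and as a right $S$-module.

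## 2. A standard lemma

Let $B\subset R$ be algebras, with $R$ flat over $B$ on both sides. Let $z\in R$ satisfy $[z,B]\subset B$, and put $\delta=[z,-]|_B$.

Let $P\to B$ be a projective bimodule resolution. A *lifting* of $\delta$ is a $k$-linear chain map $\tilde\delta:P\to P$ over $\delta$ such that
$$
\tilde\delta(bpb')=\delta(b)pb'+b\tilde\delta(p)b'+bp\delta(b'). \tag{1}
$$
If $P$ is free, a lifting exists. Inductively choose $\tilde\delta(e)$ on each free generator $e$ so that $d\tilde\delta(e)=\tilde\delta(de)$, and extend by (1). In a graded setting these choices can be made homogeneous.

Given a lifting and an $R$-bimodule $M$, define an endomorphism of $Y=\operatorname{Hom}_{B^e}(P,M)$ by
$$
(\nabla f)(p)=[z,f(p)]-f(\tilde\delta p).
$$

**Lemma 1.**

(a) *We have $H^\bullet(B,M)=\operatorname{Ext}^\bullet_{R^e}(R\otimes_BR,M)$. On this space, $\nabla$ induces the same map as the bimodule endomorphism $\rho(u\otimes v)=uz\otimes v-u\otimes zv$ of $R\otimes_BR$.*

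(b) *If $R$ is the Ore extension $B[z;\delta]$, it has a projective bimodule resolution $P'$ with $P'_n=R\otimes_B(P_n\oplus P_{n-1})\otimes_BR$ and*
$$
\operatorname{Hom}_{R^e}(P',M)=Y\oplus\hat zY,\qquad d(f+\hat zg)=df+\hat z(\nabla f-dg).
$$
*Here $\hat z$ is a symbol of cohomological degree one.*

*Proof.* By flatness, $R\otimes_BP\otimes_BR$ is a projective resolution of $R\otimes_BR$. The formula
$$
\tilde\rho(u\otimes p\otimes v)=uz\otimes p\otimes v-u\otimes\tilde\delta p\otimes v-u\otimes p\otimes zv
$$
is well defined by (1). It gives a chain map that lifts $\rho$ and induces $\nabla$ on $Y$. This proves (a).

In (b) we have $R\otimes_BR=\bigoplus_jR\otimes z^j$ and $\rho(u\otimes z^j)=uz\otimes z^j-u\otimes z^{j+1}$. Thus $\rho$ is injective, and multiplication identifies its cokernel with $R$. Take $P'$ to be the cone of $\tilde\rho$. ∎

## 3. Proof of Theorem A

### 3.1. The algebra

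Put $S=k[x,y]$ and $r=l-2\ge1$, so that three lines correspond to $r=1$. Choose coordinates and rescale the forms so that $\lambda_1=x$ and $\lambda_i=y+a_ix$ for $i\ge2$. Set
$$
F=\lambda_2\cdots\lambda_l,\qquad D=F\partial_y,\qquad E=x\partial_x+y\partial_y .
$$

The derivations in (F1) are the $S$-linear combinations of $D$ and $E$. Indeed, after subtracting a multiple of $E$, such a derivation has the form $g\partial_y$, and then $F\mid g$. So $U$ is generated by $x,y,D,E$, which satisfy
$$
[x,y]=[D,x]=0,\quad [D,y]=F,\quad [E,x]=x,\quad [E,y]=y,\quad [E,D]=rD. \tag{2}
$$

By (2), the monomials $x^ay^bD^jE^n$ span $U$. They are independent, because the principal symbols of $D$ and $E$ are independent linear forms over $k(x,y)$. Hence (2) is a presentation of $U$, and we have two Ore extensions
$$
S\subset A=S[D]\subset U=A[E].
$$

Grade $U$ by $|x|=|y|=1$, $|D|=r$ and $|E|=0$. Then $[E,u]=|u|u$ for homogeneous $u$, and $U_0=k[E]$. For $\varphi\in k[E]$, put $\Delta_n\varphi=\varphi(E+n)-\varphi(E)$ and $\Delta=\Delta_1$. Then
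$$
[\varphi,u]=u\,\Delta_{|u|}\varphi . \tag{3}
$$
In characteristic zero, $\Delta:k[E]\to k[E]$ is surjective with kernel $k$.

### 3.2. The centre and the derivations

**Proposition 2.** *We have $HH^0(U)=k$, and $HH^1(U)$ is abelian of dimension $l$.*

*Proof.* An operator on $S$ that commutes with all multiplications is itself a multiplication. So the centralizer of $S$ in $U$ is $S$. A central element also commutes with $E$, and is therefore a scalar.

Every derivation of $U$ is a finite sum of homogeneous ones. If $\xi$ has degree $n$, applying it to $[E,u]=|u|u$ gives $n\xi=-[\xi(E),-]$. So $\xi$ is inner unless $n=0$. Assume now that $\xi$ has degree zero.

*We claim that $\xi(x)\in xk[E]$.* By (2), $xU=Ux$ is an ideal. The quotient $U/xU$ has basis $y^bD^jE^n$ and satisfies $[D,y]=y^{r+1}$. Applying $\xi$ to $[x,y]=[x,D]=0$ shows that the image $a$ of $\xi(x)$ in this quotient commutes with $y$ and $D$.

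As $a$ has degree one, $a=y\varphi+D\psi$ with $\varphi,\psi\in k[E]$, where $\psi=0$ if $r>1$. The equation
$$
0=[D,a]=y^{r+1}\varphi-yD\,\Delta_r\varphi-D^2\Delta_r\psi
$$
gives $\varphi=0$. Then
$$
0=[y,a]=-y^{r+1}\psi(E+1)-yD\,\Delta\psi
$$
gives $\psi=0$. This proves the claim.

Any of the lines can be chosen as $x=0$, and neither $E$ nor the grading depends on the coordinates. Hence $\xi(\lambda_i)=\lambda_i\varphi_i$ with $\varphi_i\in k[E]$ for every $i$. Write $\lambda_3=b_1\lambda_1+b_2\lambda_2$, with $b_1b_2\ne0$. Applying $\xi$ gives $\varphi_1=\varphi_3=\varphi_2$. Choose $\Phi\in k[E]$ with $\Delta\Phi=\varphi_1$. By (3), the derivation $\xi-[\Phi,-]$ vanishes on $S$.

Let $V$ be the space of degree-zero derivations vanishing on $S$. We have shown that $V\to HH^1(U)$ is onto. It is also injective: if $[u,-]\in V$, we may take $u$ of degree zero, and then $u\in S_0=k$.

For $\xi\in V$, the elements $\xi(E)$ and $\xi(D)$ commute with $S$ by (2). Thus $(\xi(E),\xi(D))\in k\oplus S_r$. Conversely, every such pair respects the relations (2) and so defines an element of $V$. Therefore
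$$\dim V=1+(r+1)=l.$$
The composite of two elements of $V$ kills $x,y,D,E$, so their commutator is the zero derivation. ∎

### 3.3. The factor $1+t$

Apply Lemma 1(b) to $S\subset A$, using the Koszul bimodule resolution of $S$ and a homogeneous lifting $\tilde D$ of $D$. We obtain a finite graded resolution $P'$ of $A$ by finitely generated free bimodules, with
$$
Y:=\operatorname{Hom}_{A^e}(P',U)=U\otimes\Lambda(\hat x,\hat y,\hat D).
$$
The symbols $\hat x,\hat y,\hat D$ have cohomological degree one and internal degrees $-1,-1,-r$. For an exterior monomial $\omega$, the differential is
$$
d(u\,\omega)=\sum_{v\in\{x,y,D\}}[v,u]\,\hat v\,\omega\;-\;\hat D\,T(u\,\omega). \tag{4}
$$
Here $T$ is precomposition with $\tilde D$ on $U\otimes\Lambda(\hat x,\hat y)$, and is zero on terms containing $\hat D$. We need no formula for $T$. It suffices that $T(u\omega)$ is a sum of terms $sus'\omega'$, with $s,s'\in S$ and $\omega'\in\Lambda(\hat x,\hat y)$.

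Let $C=(C^0\to C^1\to C^2\to C^3)$ be the part of $Y$ of internal degree zero.

**Proposition 3.** $HH^n(U)\cong H^n(C)\oplus H^{n-1}(C)$.

*Proof.* Apply Lemma 1(b) to $A\subset U$. Multiplication by the internal degree is a lifting of $[E,-]$ to $P'$. With this lifting, $\nabla$ acts on the part of $Y$ of internal degree $m$ as multiplication by $m$. For $m\ne0$ this map is invertible, so its cone is acyclic. For $m=0$ it is zero, which leaves $C\oplus\hat EC$. ∎

### 3.4. The Euler characteristic

**Proposition 4.** *The cohomology of $C$ is finite-dimensional, $H^3(C)=0$, and*
$$
\chi:=\sum_p(-1)^p\dim H^p(C)=\begin{cases}3,&r=1,2,\\2,&r\ge3.\end{cases}
$$

*Proof.* Give $x^ay^bD^jE^n\omega$ weight $j-1$ if $\omega$ contains $\hat D$, and weight $j$ otherwise. Filter $C$ by the spans of the monomials of weight at most $w$. This filtration is finite, since $rj\le r+2$ in internal degree zero.

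We examine (4). For $m=x^ay^bD^j$ and $\varphi\in k[E]$, equation (3) gives
$$
[v,m\varphi]=[v,m]\varphi-mv\,\Delta_{|v|}\varphi .
$$
The terms coming from $[v,m]$ lower the weight. Indeed, $[x,m]$ and $[y,m]$ have $D$-degree less than $j$, while $[D,m]$ has $D$-degree at most $j$ and comes with a factor $\hat D$. The term $\hat DT$ also lowers the weight, because multiplication by $S$ on either side does not raise the $D$-degree. Finally, $mv$ equals the commutative product of $m$ and $v$ up to terms of lower $D$-degree.

So we have a filtration by subcomplexes. Let $G=k[x,y,D]$ be the *commutative* polynomial ring with degrees $1,1,r$. Let $K$ be the part of $G\otimes\Lambda(\hat x,\hat y,\hat D)$ of internal degree zero. Then $\operatorname{gr}C=K\otimes k[E]$, with differential
$$
-(x\hat x+y\hat y)\otimes\Delta-D\hat D\otimes\Delta_r .
$$

We may replace $\Delta_r$ by $\Delta$; for three lines they are already equal. In general $\Delta_r=N\Delta=\Delta N$, where $N\varphi=\sum_{i=0}^{r-1}\varphi(E+i)$. The operator $N$ is invertible, as it preserves degrees and multiplies leading coefficients by $r$. Applying $N^{-1}$ to the terms containing $\hat D$ gives
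$$
\operatorname{gr}C\cong\bigl(K\otimes k[E],\,-\kappa\otimes\Delta\bigr),\qquad \kappa=x\hat x+y\hat y+D\hat D .
$$

Now $(G\otimes\Lambda(\hat x,\hat y,\hat D),\kappa)$ is the Koszul complex of the regular sequence $x,y,D$. Its only cohomology is $k\,\hat x\hat y\hat D$, in internal degree $-(r+2)\ne0$. Hence $K$ is a finite-dimensional exact complex, and so is a direct sum of two-term complexes $k\xrightarrow{1}k$.

A summand in degrees $p,p+1$ contributes
$$k[E]\xrightarrow{\,-\Delta\,}k[E]$$
to $\operatorname{gr}C$. This complex has one-dimensional cohomology, in degree $p$. Therefore $\dim H^p(\operatorname{gr}C)$ is the rank of $\kappa:K^p\to K^{p+1}$. Since $K$ is exact and $K^0=k$, these ranks are
$$
1,\qquad \dim K^1-1,\qquad \dim K^3,\qquad 0\qquad\text{for } p=0,1,2,3.
$$

The long exact sequences of the finite filtration now show that $H^\bullet(C)$ is finite-dimensional, that $H^3(C)=0$, and that
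$$
\chi=2-\dim K^1+\dim K^3 .
$$
It remains to count monomials in $K^1\cong G_1\oplus G_1\oplus G_r$ and $K^3\cong G_{r+2}$:

| | $\dim K^1$ | $\dim K^3$ | $\chi$ |
|---|---|---|---|
| $r=1$ | $3+3+3$ | $10$ | $3$ |
| $r=2$ | $2+2+4$ | $9$ | $3$ |
| $r\ge3$ | $2+2+(r+2)$ | $r+6$ | $2$ |

This proves the proposition. ∎

### 3.5. Conclusion

Put $c_p=\dim H^p(C)$. By Propositions 3 and 4, the Hilbert series of $HH^\bullet(U)$ is $(1+t)(c_0+c_1t+c_2t^2)$. Proposition 2 gives $c_0=1$ and $c_1=l-1$. Hence
$$
c_2=\chi+l-2=\begin{cases}l+1,&l=3,4,\\ l,&l\ge5.\end{cases}
$$
Multiplying out proves Theorem A. For three lines we get
$$
(1+t)(1+2t+4t^2)=1+3t+6t^2+4t^3 . \qquad ∎
$$

The exceptional cases $l=3,4$ are exactly those in which $G_{r+2}$ contains a pure power of $D$, namely $D^3$ and $D^2$ respectively.

## 4. Proof of Theorem B

Now $k$, $(S,L)$ and $U$ are as in Theorem B. Recall that a left $U$-module is an $S$-module with a Lie action of $L$ such that
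$$
(s\alpha)\cdot m=s(\alpha\cdot m),\qquad \alpha\cdot(sm)=\alpha(s)m+s(\alpha\cdot m). \tag{5}
$$

**Centralizers.** For a $U$-bimodule $M$, let $M^S$ and $M^U$ be the subspaces of elements commuting with $S$ and with $U$. By the Jacobi identity, $[\alpha,-]$ preserves $M^S$ for $\alpha\in L$. This Lie action satisfies (5) on $M^S$. So $M^S$ is a left $U$-module, naturally in $M$, and we denote the action by $\triangleright$. By (5), evaluation at $1$ gives
$$
\operatorname{Hom}_U(S,M^S)=M^U. \tag{6}
$$

**The bimodule $X=U\otimes_SU$.** Evaluation at $e=1\otimes1$ identifies $\operatorname{Hom}_{U^e}(X,M)$ with $M^S$. By Yoneda's lemma, $\triangleright$ comes from a right action $*$ of $U$ on $X$ by bimodule endomorphisms. It is given by $(u\otimes v)*w=u(w\triangleright e)v$. Explicitly,
$$
(u\otimes v)*s=us\otimes v,\qquad (u\otimes v)*\alpha=u\alpha\otimes v-u\otimes\alpha v .
$$
By (F2) and flat base change, as in Lemma 1(a), we have $H^q(S,M)=\operatorname{Ext}^q_{U^e}(X,M)$. The action $*$ makes this a left $U$-module.

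**Lemma 5.** *The right $U$-module $(X,*)$ is flat.*

*Proof.* Define $\tau:X\to X$ by $\tau(u\otimes v)=(u\otimes1)*v$. This is well defined, and $\tau(\zeta w)=\tau(\zeta)*w$ for $\zeta\in X$ and $w\in U$.

We also have $\tau(\zeta*w)=\tau(\zeta)w$. It suffices to check this for $\zeta=u\otimes v$ and for $w$ in $S$ or $L$. Since $*$ commutes with right multiplication,
$$
\begin{aligned}
\tau(\zeta*s)&=(u\otimes s)*v=\tau(\zeta)s,\\
\tau(\zeta*\alpha)&=\bigl(u\alpha\otimes1-(u\otimes1)*\alpha\bigr)*v=(u\otimes\alpha)*v=\tau(\zeta)\alpha .
\end{aligned}
$$
Consequently $\tau^2(u\otimes v)=\tau(u\otimes1)v=u\otimes v$. So $\tau$ identifies $(X,*)$ with $U\otimes_SU$ under ordinary right multiplication. The latter module is flat by (F2). ∎

**The spectral sequence.** For an injective bimodule $I$, the tensor–Hom adjunction gives
$$
\operatorname{Hom}_U(-,I^S)=\operatorname{Hom}_{U^e}\bigl((X,*)\otimes_U-,\,I\bigr). \tag{7}
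$$
This functor is exact by Lemma 5, so $I^S$ is an injective $U$-module.

Choose an injective bimodule resolution $M\to I^\bullet$ and a projective $U$-module resolution $Q_\bullet\to S$. Form the first-quadrant double complex
$$\operatorname{Hom}_U\bigl(Q_p,(I^q)^S\bigr).$$
By injectivity and (6), taking cohomology in $p$ first leaves only $(I^q)^U$, in the column $p=0$. So the total cohomology is $H^\bullet(U,M)$.

Taking cohomology in $q$ first gives $\operatorname{Hom}_U(Q_p,H^q(S,M))$. The next page is therefore
$$E_2^{p,q}=\operatorname{Ext}^p_U\bigl(S,H^q(S,M)\bigr).$$
This proves Theorem B. ∎

**Complements.** The two refinements of Theorem B in [KL] follow at once.

1. The module structure on $H^q(S,M)=H^q((I^\bullet)^S)$ is the one defined there with injectives. By Lemma 1(a) with $z=\alpha$, it is computed on a projective resolution $P$ of $S$ by $f\mapsto[\alpha,f(-)]-f\circ\tilde\alpha$, for any lifting $\tilde\alpha$. Likewise $s\in S$ acts by $f\mapsto sf$, since $u\otimes p\otimes v\mapsto us\otimes p\otimes v$ lifts $*\,s$. This is the comparison theorem of [KL, §2.3].

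2. If $Q_\bullet$ resolves an arbitrary $U$-module $N$, the same argument and (7) give
$$\operatorname{Ext}_U^p\bigl(N,H^q(S,M)\bigr)\Longrightarrow\operatorname{Ext}_{U^e}^{p+q}\bigl((X,*)\otimes_UN,M\bigr).$$
The map $\tau$ identifies $(X,*)\otimes_UN$ with $U\otimes_SN$, where $(u\otimes n)\alpha=u\alpha\otimes n-u\otimes\alpha n$. This is the general form in [KL, §3].
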